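\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
\LARGE Stable Sets in Graphs with no Odd Holes\\ in Subexponential Time
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find a maximum weight stable set in any $n$-node graph with no odd hole in time
$2^{O(n^{29/30}\log n)}$. The algorithm branches on many complete bipartite subgraphs at once
and finds the best branch by submodular function minimization. The main work is a structure
theorem that supplies these subgraphs. Whether polynomial time is possible remains open.
\end{abstract}

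\section{Introduction}

A {\em hole} is an induced cycle with at least four nodes. A graph is perfect when neither it
nor its complement has an odd hole \cite{CRST}, and the stable set problem on perfect graphs is
polynomially solvable \cite{GLS}. It is a well-known open question whether the condition on the
complement is needed for this. Conforti, Gerards, and Pashkovich \cite{CGP} raise it together
with its counterpart for graphs with no even holes, and they settle the cap-free case of the
latter.

For graphs with no even holes there is now a quasi-polynomial algorithm \cite{CGHLS}. Graphs
with no odd holes have a decomposition theorem \cite{CCV} and can be recognized in polynomial
time \cite{CSSS}. But the known stable set algorithms for them all need a further restriction,
such as excluding darts or bulls \cite{BM}, banners \cite{Ho}, or all holes of length at least
five \cite{ACPRS}. We know of no earlier $2^{o(n)}$ algorithm for the whole class, even with the
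maximum degree bounded by an arbitrary constant.

\begin{theorem}\label{main}
There is a deterministic algorithm that finds a maximum weight stable set in an $n$-node graph
with no odd hole in time $2^{O(n^{29/30}\log n)}$, times a polynomial in the encoding length of
the weights.
\end{theorem}

\noindent
For general graphs such a bound would contradict the Exponential Time Hypothesis \cite{IPZ}.
Theorem~\ref{main} falls short of polynomial time and does not exclude NP-hardness. We have not
optimized the exponent.

A {\em switch} is a pair $(A,B)$ of disjoint nonempty node sets with all edges between them
present. Every stable set misses $A$ or $B$, so $m$ switches split the problem into $2^m$
branches. Switches $(A_1,B_1),\dots,(A_m,B_m)$ are {\em coherent} if the sets $F_i=A_i\cup B_i$
are disjoint and the following holds for all $i\ne j$: an induced path from $F_i$ to $F_j$ with
no interior node in $F_i\cup F_j$ is even if and only if its ends are both in $A_i\cup A_j$ or
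both in $B_i\cup B_j$. For coherent switches, polynomially many of the $2^m$ branches suffice.
The next theorem says that they exist whenever the standard methods do not apply.

\begin{theorem}\label{structure}
Let $n$ be sufficiently large, $\Delta=n^{1/30}$, and $m=\lceil\Delta^6\rceil$. Let $G$ be an
$n$-node graph with no odd hole and with maximum degree at most $\Delta$. Then there is a node
set $D$ for which one of the following holds.
\begin{enumerate}[(i)]
\itemsep0mm
\item $|D|\le n/\Delta$, and each component of $G-D$ has at most $n/2$ nodes.
\item $|D|=O(\Delta^5\log n)$, and $G-D$ has three disjoint, pairwise nonadjacent induced paths,
each with at least $m$ nodes, whose first nodes have degree one and lie in no common induced tree
of $G-D$.
\item $|D|=O(\Delta^5\log n)$, and $G-D$ has $m$ coherent switches.
\end{enumerate}
\end{theorem}

\noindent
The closest earlier work is by Abrishami, Chudnovsky, Dibek, and Vu\v{s}kovi\'c \cite{ACDV}. They
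apply submodular function minimization to sets of nodes between which all induced paths are even.
This gives a combinatorial polynomial-time algorithm for perfect graphs of bounded degree with no
prism and no hole of length four. We take the use of submodularity from them. A prism gives paths
of both parities to a single node, which is why we work with switches.

Section~\ref{algorithm} derives Theorem~\ref{main} from Theorem~\ref{structure}.
Section~\ref{parity} proves Theorem~\ref{structure}. Its core, Theorem~\ref{switches}, needs no
bound on the degrees.

\head{Notation.}
From here on, {\em path} means induced path. For a path $P$ we write $|P|$ for its number of
edges and $P^\circ$ for its set of interior nodes. Subpaths are written $P[u,v]$, $P[u,v)$,
$P(u,v)$. We identify paths and single nodes with their node sets. Two sets {\em touch} if they
intersect or some edge joins them. The set of nodes that touch $X$ is $N[X]$, and
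$N(X)=N[X]\setminus X$. A node is {\em fully adjacent} to $X$ if it is adjacent to each node of
$X$. All congruences are modulo $2$.

\section{Solving the stable set problem by switching}\label{algorithm}

We may assume that the weights are nonnegative. Given switches $(A_1,B_1),\dots,(A_m,B_m)$ and
$J\subseteq\{1,\dots,m\}$, let $G_J$ arise from $G$ by deleting $B_i$ for $i\in J$ and $A_i$ for
$i\notin J$. Let $g(J)$ be the maximum weight of a stable set in $G_J$. The optimum for $G$ is
$\max_J g(J)$. The following exchange argument adapts the one in \cite{ACDV}, which goes back to
\cite{CTTV}.

\begin{lemma}\label{super}
If the switches are coherent, then $g(J)+g(J')\le g(J\cup J')+g(J\cap J')$ for all $J,J'$.
\end{lemma}
\begin{proof}
Let $S$ and $S'$ be optimal for $G_J$ and $G_{J'}$. For $i\in J\setminus J'$ we have
$S\cap F_i\subseteq A_i$ and $S'\cap F_i\subseteq B_i$. For $j\in J'\setminus J$ it is the other
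way round. No component of the bipartite graph induced by $S\triangle S'$ meets both such an $F_i$
and such an $F_j$, because a shortest path between them in that component would violate
coherence. Exchange $S$ and $S'$ on the components that meet some $F_j$ with $j\in J'\setminus J$.
This gives stable sets of $G_{J\cup J'}$ and $G_{J\cap J'}$ with the same total weight.
\end{proof}

\noindent
So $-g$ is submodular, and $g$ can be maximized with polynomially many evaluations and arithmetic
operations \cite{Sch}. For outcome (ii) of Theorem~\ref{structure} we use the three-in-a-tree
theorem of Chudnovsky and Seymour \cite{CS}, in the form developed for stable sets in \cite{CPPT}
(see also \cite[Section 2]{MMN}). Part (b) is \cite[Lemma 6.8]{CPPT}.

\begin{theorem}[\cite{CS,CPPT}]\label{tree}
Given a graph $H$ and three nodes that lie in no common induced tree, one can find in polynomial
time a list of node sets, called {\em particles}, with the following properties.
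\begin{enumerate}[(a)]
\itemsep0mm
\item For any nonnegative weights, a maximum weight stable set of $H$ can be computed in
polynomial time from maximum weight stable sets of the particles.
\item If three paths start at the three nodes and no two of them touch, then no particle touches
all three paths.
\end{enumerate}
\end{theorem}

\subsection{The recursion---Proof of Theorem~\ref{main}}

Small graphs are solved by enumeration. If some node $v$ has degree more than $\Delta=n^{1/30}$,
we recurse on $G-v$ and $G-N[v]$, as in \cite{BLM}. Otherwise we search exhaustively for an outcome
of Theorem~\ref{structure}.

There are $2^{O(n^{29/30}\log n)}$ candidates for $D$. For (ii), we try all triples of nodes and
accept when Theorem~\ref{tree} gives particles with at most $n-m$ nodes each. By part (b), this
happens if (ii) holds. For (iii), there are at most $(n^24^\Delta)^m$ families of switches.
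Coherence can be tested in polynomial time. Indeed, for nonadjacent $x\in F_i$ and $y\in F_j$,
delete the rest of $F_i\cup F_j$, join $x$ and $y$ by a new path of length two or three with the
required parity, and test for an odd hole \cite{CSSS}. So the search takes time
$2^{O(n^{29/30}\log n)}$.

Next, for each stable set $I\subseteq D$, we give $N(I)$ weight zero and solve the problem on
$G-D$. In case (i) we recurse on the components, in case (ii) on the particles, and in case (iii)
on the graphs $(G-D)_J$ that the submodular minimization asks for. So one of the following happens:
\begin{itemize}
\itemsep0mm
\item we make two calls, on at most $n-1$ and $n-\Delta$ nodes;
\item we make at most $n2^{n/\Delta}$ calls, on at most $n/2$ nodes;
\item we make $2^{O(\Delta^5\log n)}$ calls, on at most $n-\Delta^6$ nodes.
\end{itemize}
Let $\varphi(n)=Cn^{29/30}\ln n$. For large $n$ and $k\le n/2$ we have
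$\varphi(n)-\varphi(n-k)\ge Ck\ln n/(2\Delta)$. Hence, for a large constant $C$, induction bounds
the number of operations by $O(e^{\varphi(n)})$ in all three cases. \qed

\section{Parities of paths}\label{parity}

All graphs in this section have no odd hole. For $u,v\notin W$, a {\em $W$-path} from $u$ to $v$
is a path with nonempty interior contained in $W$, where we ignore the edge $uv$ if it is present.

\begin{fact}\label{basic}
(a) Two paths with the same nonadjacent ends have the same parity if their interiors do not touch.
(b) A $W$-path of length at least three between adjacent nodes is odd.
\end{fact}

\noindent
A {\em root} is a node whose neighbors all have degree at most two. Until Section~\ref{routing} we
fix a root $o$. A {\em ray} is a path that starts at $o$, and a {\em $W$-ray} is a ray that is a
$W$-path. A neighbor of $o$ is never interior to a path that avoids $o$. We use this without
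mention; it is the reason that $o$ creates no chords in the holes below.

\subsection{Frames}

A {\em frame} is a triple $(W_1,W_2,W_3)$ of connected sets, no two of which touch, each containing
a neighbor of $o$ but not $o$. Whenever $i,j,k$ index a frame, $\{i,j,k\}=\{1,2,3\}$. A
{\em center} is a node other than $o$ that touches all three sets.

A node $v$ outside the frame is {\em colored} if it has a $W_\ell$-ray for some $\ell$ and all such
rays, for all $\ell$, have the same parity $\rho(v)$. By Fact~\ref{basic}(a), each node other than
$o$ that touches two of the sets is colored. We also put $\rho(o)=0$. A path between colored nodes
$u,v$ is {\em fair} if its length is congruent to $\rho(u)+\rho(v)$.

\begin{lemma}\label{fair}
Let $v$ be a center, and let $z\ne o,v$ be nonadjacent to $v$ and touch at least two sets of the
frame. Suppose that, in some set of the frame, $z$ has a ray that contains at most one neighbor of
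$v$. If $z$ is a center, suppose this also with $v$ and $z$ interchanged. Then every $W_\ell$-path
from $v$ to $z$ is fair, for all $\ell$.
\end{lemma}
\begin{proof}
By Fact~\ref{basic}(a) all these paths have the same parity. If a $W_\ell$-ray to one of $v,z$
contains exactly one neighbor of the other, then it yields a fair $W_\ell$-path. So assume that
this does not occur.

We claim that there are a $W_i$-ray to $z$ with no neighbor of $v$ and a $W_j$-ray to $v$ with no
neighbor of $z$, such that $z$ touches $W_k$. If $z$ is not a center, let $W_j$ be the set it does
not touch. If $z$ is a center, the two given rays will do unless they lie in the same set. In that
case take, in another set, a shortest ray to a neighbor of $v$ or $z$. Its last node is adjacent to
just one of them, so it replaces one of the given rays. This proves the claim. The two rays form a
hole with any $W_k$-path from $v$ to $z$, so that path is fair.
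\end{proof}

\noindent
A center $v$ is {\em flat in $W_\ell$} if each node of $W_\ell$ lies on a ray in $W_\ell\cup\{o\}$
that contains at most one neighbor of $v$. This holds in particular when $v$ has just one neighbor
in $W_\ell$. The next theorem says that a path between centers can be unfair only because of one of
its end edges.

\begin{theorem}\label{theta}
Let $y$ be a center, and let $x$ be $o$ or a center nonadjacent to $y$. Assume that each center
among $x,y$ is flat in two sets of the frame. Let $Q$ be an unfair path from $x$ to $y$ whose
interior contains neither $o$ nor a center. Then $Q$ has an end $e\ne o$ whose neighbor $q$ on $Q$
satisfies the following, for some $i,j,k$: it touches $W_i$ and $W_j$, it has $\rho(q)=\rho(e)$, and
it has a ray whose interior lies in $W_k\cup Q$ and touches neither $W_i\cup W_j$ nor $e$.
\end{theorem}
\begin{proof}
We assume that there is no such end and show that $Q$ is fair. First note:
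\begin{equation}\label{link}
\parbox{.88\textwidth}{Let $P$ be a subpath of $Q-o$ with ends $u,v$. If $u$ is its only node
touching $W_i$ and $v$ its only node touching $W_j$, then $u$ and $v$ are colored and $P$ is fair.}
\end{equation}
Indeed, $P$ forms a hole with any $W_i$-ray to $u$ and any $W_j$-ray to $v$.

A {\em window} is a minimal subpath of $Q-o$ that touches all three sets. Windows are fair by
\eqref{link}. The last window is $y$. The first is $x$, unless $x=o$. In that case the first window
ends at the first node of $Q-o$ that touches one particular set, and $Q$ is fair up to that node by
Fact~\ref{basic}(a).

Let $w\ne y$ be the first node of a window, and let $w'$ be the first node such that $Q(w,w']$
touches all three sets. Then $w'$ is the last node of the next window. So it suffices to prove that
$Q[w,w']$ is fair. The path $Q[w,w')$ touches all three sets too. The nodes $w,w'$ are nonadjacent,
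and for some $k$ they are the only nodes of $Q[w,w']$ that touch $W_k$. Let $C$ be a $W_k$-path
between them. By Fact~\ref{basic}(a), we are done if some $W_k$-path from $w$ to $w'$ is fair, or
if there is a fair path from $w$ to $w'$ whose interior does not touch $W_k$.

\head{Case 1:} {\em the first or the last node of $Q[w,w']$ that touches $W_i\cup W_j$ touches only
one of these sets, say $W_i$.}

Let $v$ and $v'$ be the first and last nodes of $Q[w,w']$ that touch $W_j$. By \eqref{link},
$Q[w,v]$ and $Q[v',w']$ are fair, so we may assume $v\ne v'$. Put $A=Q[w,v)$ and $A'=Q(v',w']$.
Then $A\cup A'$ touches $W_i$. Take a ray $T$ in $W_i\cup\{o\}$ whose last node $a$ is its only node
with a neighbor in $A\cup A'$. At most one of $w,w'$ is a center. If that center is flat in $W_i$,
choose $T$ with at most one neighbor of it.

By symmetry, assume that $a$ has a neighbor in $A$. Then $T$ extends through $A$ to a ray $S$ to
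$w$, which is fair by Fact~\ref{basic}(a). If $a$ also has a neighbor in $A'$, the same holds for
$w'$, and the path from $w$ to $w'$ through $A$, $a$, $A'$ is fair. So assume that it has none.

If $v'$ has no neighbor on $T$, then $S$, $C$, $Q[v',w']$, and a $W_j$-ray to $v'$ form a hole. So
$C$ is fair. Otherwise let $P$ go from $v'$ to its last neighbor on $T$ and then along $S$ to $w$.
The interior of the path $P\cup Q[v',w']$ does not touch $W_k$, so it suffices that $P$ is fair.
This holds if $w$ has a $W_k$-ray with no neighbor of $v'$, since that ray, $P$, and a $W_j$-ray to
$v'$ form a hole. So we may assume that $v'$ touches $W_k$. Then $v'=w'$ is a center, and it is flat
in $W_i$ or in $W_k$. In the first case it has just one neighbor on $T$, and $P$ is fair because $S$
is. In the second case some $W_k$-ray to $w$ has exactly one neighbor of $w'$, which gives a fair
$W_k$-path.

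\head{Case 2:} {\em the first and last nodes $v,v'$ of $Q[w,w']$ that touch $W_i\cup W_j$ each touch
both sets.}

Again $Q[w,v]$ and $Q[v',w']$ are fair and we may assume $v\ne v'$. Suppose that $v$ and $v'$ are
nonadjacent. Adding $Q[w,v)\cup Q(v',w']$ to $W_k$ gives a frame with centers $v,v'$. Each of them
either has exactly one neighbor in the enlarged set, or is an end of $Q$ and so is flat in $W_i$ or
$W_j$. By Lemma~\ref{fair}, the path $Q[w,v]\cup C\cup Q[v',w']$ is fair. Hence so is $C$.

So let $v$ and $v'$ be adjacent. If the edge $vv'$ is fair, we are done. We therefore assume
$\rho(v)=\rho(v')$ and derive a contradiction. Reversing $Q$ if necessary, we may assume that $v$ is
not an end of $Q$. Let $z$ be the last node before $v$ that touches $W_i\cup W_j$ (possibly $z=o$),
and put $A=Q(z,v)$. Then $w\in A$. If $v'$ is not an end of $Q$, define $z'$ and $A'=Q(v',z')$
likewise; otherwise put $A'=\emptyset$. With $U=W_k\cup A\cup A'$, the triple $(W_i,W_j,U)$ is a
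frame in which $v$ and $v'$ are centers. Moreover:
\begin{equation}\label{Ufair}
\text{Every $U$-path from $v$ or $v'$ to $z$ or $z'$ is fair.}
\end{equation}
For rays this is clear, and otherwise Lemma~\ref{fair} applies. Indeed, each of the four nodes that
is a center of the new frame, but not an end of $Q$, has exactly one neighbor in $U$. If $z$ or $z'$
is an end of $Q$ other than $o$, it is flat in $W_i$ or $W_j$. If $v'$ is an end of $Q$, it has no
neighbor in $A$ and so is flat in two sets of the new frame.

\smallskip
{\em Suppose that $v'$ is an end of $Q$.} By our initial assumption, the interior of every $U$-ray
to $v$ touches $v'$. So $z\ne o$. Take a ray $T$ in $W_k\cup\{o\}$ whose last node $a$ is its only
node with a neighbor in $A$. It extends through $A$ to $v$. So $v'$ has a neighbor on $T$; let $b$
be the last one. The $U$-path from $v'$ through $T[b,a]$ and $A$ to $v$ is odd by
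Fact~\ref{basic}(b), so it is unfair. Hence $|T[o,b]|+1\not\equiv\rho(v')$. In particular $b$ is not
the first neighbor of $v'$ on $T$.

If $z$ has no neighbor on $T-a$, then $T$ also extends to a ray to $z$, directly or through $A$. The
path from $v'$ to $z$ that follows this ray from $b$ is then unfair, contrary to \eqref{Ufair}. If
$z$ has a neighbor on $T-a$, there is a $(T-a)$-path from $v'$ to $z$. By \eqref{Ufair}, it forms an
odd hole with $Q[z,v]$ and the edge $vv'$.

\smallskip
{\em Suppose that $v'$ is not an end of $Q$.} We claim that the interior of every $U$-ray $P$ to $v$
touches $A'$. Suppose it does not. If $z'=o$ or $z'$ has a neighbor in $P^\circ$, there is a
$P^\circ$-path from $v$ to $z'$. By \eqref{Ufair}, it forms an odd hole with $Q[v',z']$ and $vv'$.

Otherwise take a shortest path in $U$ from $P^\circ$ to $A'$, and remove its first node. Call the
rest $\Gamma$, and its first node $b$. Only $b$ touches $P$ among the nodes of $\Gamma\cup A'$. Let
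$P_o$ and $P_v$ be the paths along $P$ from $o$ and from $v$ to $b$. Both extend by the same path in
$\Gamma\cup A'$ to $z'$. The two extensions are fair, so $|P_o|+|P_v|\equiv\rho(v)$. Both also extend
by a common path to $v'$, and the extension of $P_o$ is fair. So the extension of $P_v$ is an even
$U$-path from $v$ to $v'$. It has length at least three, contrary to Fact~\ref{basic}(b). This proves
the claim.

By symmetry, the interior of every $U$-ray to $v'$ touches $A$. Hence $z,z'\ne o$. Take a ray in
$W_k\cup\{o\}$ whose last node $a$ is its only node with a neighbor in $A\cup A'$. By the two claims,
$a$ has neighbors in both $A$ and $A'$. So the path from $v$ to $v'$ through $A$, $a$, $A'$ is fair,
that is, even. This contradicts Fact~\ref{basic}(b).
\end{proof}

\subsection{Rungs and twins}

We now describe the exception in Theorem~\ref{theta}. Let $T$ be a ray to a node $y$. A {\em rung}
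of $T$ is a path $\Lambda$ that touches neither $o$ nor $y$, such that its first node $w$ is its only
node touching $T^\circ$, $w\notin T$, and the first and last neighbors of $w$ on $T$ are at odd
distance along $T$.

Let $u$ be a node of $\Lambda$, or a node with a neighbor in $\Lambda$ that does not touch
$T^\circ\cup\{o\}$. Let $R_u$ be the ray that follows $T$ to the first neighbor of $w$ and then
$\Lambda$ to $u$. Let $P_u$ go from $y$ back along $T$ to the last neighbor of $w$ and then along
$\Lambda$ to $u$. By definition of a rung,
\begin{equation}\label{flip}
R_u^\circ\text{ does not touch }y,\qquad\text{and}\qquad |R_u|+|P_u|\not\equiv|T|.
\end{equation}

\begin{lemma}\label{rung}
Let $T$ be a ray to $y$ of length at least two.
\begin{enumerate}[(a)]
\itemsep0mm
\item Let $q$ be a neighbor of $y$ that does not touch $T^\circ\cup\{o\}$. Let $R$ be a ray to $q$
whose interior does not touch $y$. If all $(T^\circ\cup R^\circ)$-rays to $q$ have the parity of $T$,
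then a final segment of $R^\circ$ is a rung of $T$.
\item Let $W$ be a connected set that contains a neighbor of $o$, contains neither $o$ nor $y$, and
does not touch $T^\circ$. If a rung $\Lambda$ of $T$ touches $W$, then some
$(T^\circ\cup\Lambda\cup W)$-ray to $y$ does not have the parity of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The ray $R+y$ and the ray $T$ differ in parity, so $R^\circ$ touches $T^\circ$. Let $w$ be the
last node of $R^\circ$ that does, and put $\Lambda=R[w,q)$. Then $w\notin T$ and $w$ is not adjacent
to $o$. Define $R_q$ and $P_q$ as above. The first has the parity of $T$, and the second is odd by
Fact~\ref{basic}(b). So the extreme neighbors of $w$ on $T$ are at odd distance.

(b) Let $u$ be the first node of $\Lambda$ that touches $W$, and let $R$ be a $W$-ray to $u$. Then
$|R|\equiv|R_u|$. If $y$ has no neighbor in $R^\circ$, take $R\cup P_u$. Otherwise there is an
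$R^\circ$-path $P$ from $u$ to $y$. It has the parity of $P_u$; take $R_u\cup P$. In both cases
\eqref{flip} gives the claim.
\end{proof}

\noindent
Two centers of a frame are {\em $k$-twins} if they are adjacent, have the same color, and each has a
$W_k$-ray whose interior does not touch the other.

\begin{lemma}\label{twin}
Let $y,u$ be $k$-twins.
(a) For $i\ne k$, the first node with a neighbor in $\{y,u\}$ on a ray in $W_i\cup\{o\}$ is adjacent
to both. (b) For $j\ne k$, the node $y$ has no $j$-twin.
\end{lemma}
\begin{proof}
(a) Otherwise a $W_i$-ray to one of them, a $W_k$-ray to the other, and $yu$ form an odd hole.

(b) Suppose $u'$ is a $j$-twin of $y$. Let $T$ and $R$ be the $W_k$-rays to $y$ and $u$ from the
definition. By (a), $u'$ has no neighbor in $R^\circ$, and its only neighbor in $T^\circ$ is that of
$y$. Likewise $u'$ has a $W_j$-ray whose interior does not touch $u$. So $u$ and $u'$ are distinct,
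and they are nonadjacent since there is no odd hole. The sets $T^\circ$ and $R^\circ$ touch, so
there is a $(T^\circ\cup R^\circ)$-path from $y$ to $u$. It is odd by Fact~\ref{basic}(b). Replacing
$y$ by $u'$ gives an odd $W_k$-path from $u'$ to $u$. But by (a), $u$ and $u'$ have a common neighbor
in $W_i$. This contradicts Fact~\ref{basic}(a).
\end{proof}

\subsection{Ports}

A {\em port} of parity $\eps$ is a nonempty set $Z$, not touching $o$, such that
\begin{itemize}
\itemsep0mm
\item every ray that meets $Z$ only in its last node has parity $\eps$, and
\item every path of length at least two that meets $Z$ exactly in its ends is even.
\end{itemize}
{\em Adding a wire} to $Z$ means adding a node $t$ fully adjacent to $Z$, and joining $t$ to $o$ by a
new path of length two or three and parity $\eps+1$. The new nodes form the {\em wire}. Inspecting the
holes through $t$ gives the following.

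\begin{fact}\label{wire}
A nonempty set $Z$ that does not touch $o$ is a port of parity $\eps$ if and only if adding such a
wire creates no odd hole. In that case $o$ is a root and $Z$ is a port in the new graph.
\end{fact}

\noindent
A {\em site} consists of a node $c$ and three rays to $c$, whose interiors $L_1,L_2,L_3$ (the
{\em legs}) form a frame with the following property: the last node $r_\ell$ of $L_\ell$ is the only
neighbor in $L_\ell$ of any center.

\begin{lemma}\label{port}
For each site there is a port $Z\ni c$ in which every node is adjacent to at least two of
$r_1,r_2,r_3$ and to no other node of the legs.
\end{lemma}
\begin{proof}
Let $C$ be the set of centers of $(L_1,L_2,L_3)$. Call a frame {\em good} if
$L_\ell\subseteq W_\ell$ and $W_\ell\setminus L_\ell$ does not touch $o$ for all $\ell$, and each
center is joined to $C$ by a sequence of centers in which consecutive ones are twins. The frame
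$(L_1,L_2,L_3)$ is good. Take a maximal good frame, and let $Z$ be its set of centers.

All nodes of $Z$ have the same color. By Lemma~\ref{twin}(b), all twins in one sequence are $k$-twins
for the same $k$. By Lemma~\ref{twin}(a), the nodes of that sequence have exactly the neighbors
$r_i,r_j$ in $L_i\cup L_j$. Those with a neighbor in $L_k$ lie in $C$. So the neighbors in the legs
are as claimed.

Suppose $Z$ is not a port. Then there is an unfair path $Q$ of length at least two from some
$x\in Z\cup\{o\}$ to some $y\in Z$, with $Q^\circ$ disjoint from $Z\cup\{o\}$. (A path through $o$
splits into two rays.) For each end $e\ne o$ of $Q$ and each $\ell$, choose a $W_\ell$-ray
$T_\ell(e)$ to $e$, with interior $L_\ell$ if $e$ is adjacent to $r_\ell$. Let $W'_\ell$ be the union
of $L_\ell$ and the interiors of these rays. In the frame $(W'_1,W'_2,W'_3)$, the node $y$ is flat in
$W'_\ell$ whenever $x=o$ or $x$ is adjacent to $r_\ell$. The same holds with $x\ne o$ and $y$
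interchanged. So Theorem~\ref{theta} applies to this frame and gives $e$, $q$, $k$, and a ray $R$ to
$q$.

Since $q\notin Z$, it does not touch $W_k$. Put $T=T_k(e)$. The set $T^\circ\cup R^\circ$ does not
touch $W'_i$, so all $(T^\circ\cup R^\circ)$-rays to $q$ have parity $\rho(q)=\rho(e)$.
Lemma~\ref{rung}(a) gives a rung $\Lambda\subseteq R^\circ$ of $T$ that contains a neighbor of $q$.
If $\Lambda$ touched $W_i$, the ray from Lemma~\ref{rung}(b) and $T_j(e)$ would violate
Fact~\ref{basic}(a). Likewise $\Lambda$ does not touch $W_j$. So adding $\Lambda$ to $W_k$ gives a
frame, in which $q$ is a new center.

Let $u$ be any new center. It has no neighbor in $T^\circ$. By \eqref{flip}, $R_u^\circ$ does not
touch $e$ and $P_u$ is unfair. So $u$ is adjacent to $e$, by Lemma~\ref{fair}. Then $P_u$ is odd, so
$\rho(u)=\rho(e)$. Thus $u$ and $e$ are $k$-twins. The larger frame is therefore good, a
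contradiction.
\end{proof}

\subsection{From ports to switches}

\begin{theorem}\label{switches}
Suppose $G$ has a root $o$ and $m$ sites, with nodes $c_1,\dots,c_m$. Suppose each $c_j$ is at
distance at least seven from $o$, from the other nodes $c_i$, and from the legs of the other sites.
Then $G$ has $m$ coherent switches.
\end{theorem}

\noindent
We apply Lemma~\ref{port} to the sites one after the other, each time adding a wire to the port $Z_j$
found. The port $Z_j$ consists of nodes of $G$ within distance two of $c_j$. So the wires touch no
leg, and the sites remain sites. Call the final graph $G^+$. By Fact~\ref{wire}, each $Z_j$ is a port
in $G^+$. Let $K_j$ be the union of $N[Z_j]$ and the wire of $Z_j$. The sets $K_j$ are connected and
disjoint, and $K_j$ does not touch the legs of the other sites.

Fix $j$, and drop it from the notation for its site and port. Let $\eps$ be the parity of $Z$, and put
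$M_\ell=L_\ell-r_\ell$. These three sets do not touch $Z$, and no node other than $o$ touches all of
them.

\begin{lemma}\label{choose}
One of $M_1,M_2,M_3$, call it $M$, has the following property in $G^+$. Put $X=N(c)\cap N(M)$, and for
$f\in X$ let $T_f$ be the $M$-ray to $f$.
\begin{enumerate}[(A)]
\item If $f\in X$ and $\Lambda$ is a rung of $T_f+c$ disjoint from $Z$, then each node of $Z$ with a
neighbor in $\Lambda$ is adjacent to $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a neighbor $f$ of $c$ {\em bad} if some $u\in Z\cap N(c)$, nonadjacent to $f$, has a ray whose
interior is disjoint from $Z\cup N(c)$. If $f$, $\Lambda$, and $u\in Z$ violate (A), then $P_u$ is odd
by \eqref{flip}. As $Z$ is a port, $u$ is adjacent to $c$, and so $f$ is bad. It thus suffices to find
an $M_\ell$ that no bad node touches.

Suppose there is none. Take a bad node $f$ that touches as many $M_\ell$ as possible. It misses one,
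say $M_2$. A bad node $f'$ that touches $M_2$ then misses a set that $f$ touches, say $M_1$. Let $T$
be the ray to $c$ through $M_1$ and $f$, and $T'$ the one through $M_2$ and $f'$. Both have parity
$\eps$. So $f$ and $f'$ are nonadjacent, and $T^\circ$ does not touch $T'^\circ$.

Let $u,u'$ witness that $f,f'$ are bad. Lemma~\ref{rung}(a) gives rungs $\Lambda$ of $T$ and $\Lambda'$
of $T'$, disjoint from $Z$, that contain a neighbor of $u$ and of $u'$ respectively. Since $Z$ is a
port, Lemma~\ref{rung}(b) shows that $\Lambda$ does not touch $T'^\circ$, and then that $\Lambda'$ does
not touch $T^\circ\cup\Lambda$. So $T^\circ\cup\Lambda$, $T'^\circ\cup\Lambda'$, and a new wire for $Z$
form a frame. Comparing $R_u+c$ with $T'$ shows that $u$ touches $T'^\circ$. So $u$ is a center and a
$1$-twin of $c$. Likewise $u'$ is a $2$-twin of $c$. This contradicts Lemma~\ref{twin}(b).
\end{proof}

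\noindent
We now define the switch. Let $Y$ be the set of nodes of $Z$ that are fully adjacent to $X$. Let $S$ be
a maximal connected set in $G^+-o$ such that
\begin{itemize}
\itemsep0mm
\item $S$ contains $M$, and touches neither $Y$ nor any $K_i$ with $i\ne j$;
\item each node of $N(S)\cap N(c)$ is fully adjacent to $Y$.
\end{itemize}
The set $M$ itself has these properties. Put $Y'=N(S)\cap N(c)$. Then $c\in Y$ and
$\emptyset\ne X\subseteq Y'$, so $(Y,Y')$ is a switch of $G$.

To compare different switches we need slightly modified graphs. A {\em variant} is either $G^+$, or a
graph in which $Z$ is still a port of parity $\eps$ and that arises as follows: for one $i\ne j$,
delete some nodes of $K_i\cap V(G)$ and add a wire to a one-node port in $K_i\cap V(G)$. All sets just
defined are present in each variant. In a rung of a ray with interior in $S\cup X$, the nodes of the
new wire can only form a final segment, and they have no neighbor in $N[Z]$. So (A) holds in each
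variant.

\begin{lemma}\label{black}
In each variant, every ray that meets $Y$ only in its last node has parity $\eps$.
\end{lemma}
\begin{proof}
Suppose $Q$ is a counterexample, with last node $y$. Call a node $u\in Z\cap Q$ {\em right} if
$|Q[o,u]|\equiv\eps$. The first node of $Z$ on $Q$ is right, and $y$ is not.

Let $I\subseteq X$ be a nonempty stable set, and put $A=Z\cap N(I)$. Add two new wires to $Z$. Together
with $M\cup I$ they form a frame. Its centers are the nodes of $A$; they have color $\eps$ and are flat
in both wires. The nodes of $A$ cut $Q$ into {\em pieces}. We claim:
\begin{equation}\label{piece}
\parbox{.88\textwidth}{An unfair piece $P$ of length at least two has an interior node in $X$. Moreover,
it has an end $e\ne o$ whose neighbor on $P$ is in $Z$.}
\end{equation}
Apply Theorem~\ref{theta} to $P$. The node $q$ touches two sets of the frame and is not a center, so
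$q\in Z\setminus A$. The interior of its ray lies in $M\cup I\cup P$ and is disjoint from $Z$. Take
$f\in I$ adjacent to $e$. By Lemma~\ref{rung}(a), this interior contains a rung $\Lambda$ of $T_f+e$
with a neighbor of $q$. Let $w$ be its first node.

If $\Lambda$ did not touch $c$, it would be a rung of $T_f+c$, contrary to (A). So $c$ has a neighbor
in $\Lambda$. The count in \eqref{flip} remains valid for $u=c$ when we ignore the edge $fc$. The ray
$R_c$ avoids $f$ and has parity $\eps$. Hence $P_c-e$ is an even $(M\cup\Lambda)$-path from $f$ to $c$.
By Fact~\ref{basic}(b) it is $f,w,c$. As $w$ has a second neighbor on $T_f$, we get $w\in X$. Also
$w\notin I$, since $I$ is stable, and $w\notin M$. So $w\in P^\circ$, which proves \eqref{piece}.

Since $y$ is fully adjacent to $X$, only the neighbor $b$ of $y$ on $Q$ can lie in $X\cap Q$. Suppose
$b\in X$, and take $I=\{b\}$. Then the nodes of $A$ on $Q$ are neighbors of $b$, so none is right and
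the first piece is unfair. By \eqref{piece} it has $b$ in its interior, so it is all of $Q$, and then
$b\in Z$. This is absurd. So $Q$ avoids $X$, and \eqref{piece} gives:
\begin{equation}\label{odd}
\text{For each nonempty stable $I\subseteq X$, an odd number of edges of $Q$ lie within $Z\cap N(I)$.}
\end{equation}

No right node is fully adjacent to $X$. Let $I$ be a minimal subset of $X$ with this property; it is
nonempty. For each $f\in I$ there is a right node $u_f$ whose set of neighbors in $I$ is $I-f$. Right
nodes are pairwise nonadjacent. So if $f,f'\in I$ were adjacent, then $u_{f'},f,f',u_f$ would be an odd
path, which is impossible for a port. Thus $I$ is stable.

We finish with the inclusion--exclusion count known from the Roussel--Rubio lemma \cite{RR,TV}. Let
$uu'$ be an edge of $Q$ within $Z$. The sets $N(u)\cap I$ and $N(u')\cap I$ are nested. For otherwise
there is an odd path $f,u,u',f'$ with $f,f'\in I$, and an $M$-path from $f$ to $f'$ would have both its
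parity and that of $f,c,f'$. If the smaller of the two sets has $s$ elements, then $2^{|I|}-2^{|I|-s}$
subsets of $I$ meet both. This number is odd only when $s=|I|$. So adding \eqref{odd} over the
$2^{|I|}-1$ nonempty subsets of $I$ shows that some edge of $Q$ within $Z$ has both ends fully adjacent
to $I$. One of these ends is right, a contradiction.
\end{proof}

\noindent
So after deleting $Y-c$ from a variant, all rays to $c$ have parity $\eps$. In that graph $N[c]$ is
therefore a port of parity $\eps+1$.

\begin{lemma}\label{white}
In each variant, every ray that ends in $Y'$ and has no other node in $Y\cup Y'$ has parity $\eps+1$.
\end{lemma}
\begin{proof}
We first prove the following.
\begin{enumerate}[(A)]\setcounter{enumi}{1}
\item If $T$ is an $S$-ray to a node $v\in Y'$, and $\Lambda$ is a rung of $T$ disjoint from
$N[c]\cup Y$, then each neighbor of $c$ with a neighbor in $\Lambda$ lies in $Y'$.
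\end{enumerate}
As with (A), it suffices to consider $G^+$. We show that $S\cup\Lambda$ has the properties required of
$S$, so that $\Lambda\subseteq S$. Note that $|T|\equiv\eps+1$.

Suppose $y\in Y$ has a neighbor in $\Lambda$. Then $R_y$ has parity $\eps$ by Lemma~\ref{black}. So
$P_y$ is even, contrary to Fact~\ref{basic}(b). Next suppose $\Lambda$ touches some $K_i$ with $i\ne j$.
Then Lemma~\ref{rung}(b) gives a ray of parity $\eps$ that meets $N[c]\cup Y$ only in its last node
$v$, which is impossible.

Finally, let $u\in N(c)$ have a neighbor in $\Lambda$ and none in $S$. Then $u\notin Y$, so $R_u$ has
parity $\eps+1$ and $P_u$ is odd. Hence $u$ is adjacent to $v$. If some $y\in Y$ were nonadjacent to
$u$, then $R_u+v+y$ would contradict Lemma~\ref{black}. This proves (B).

Now let $Q$ be a ray as in the lemma, with last node $v$, and let $T$ be an $S$-ray to $v$. Delete $Y-c$
and add two wires to $N[c]$. Together with $T^\circ$ they form a frame, whose centers lie in $Y'$ and
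are flat in both wires. Suppose $Q$ is unfair. By Theorem~\ref{theta}, the neighbor $q$ of $v$ on $Q$
lies in $N[c]$, does not touch $T^\circ$, and has a ray whose interior avoids $N[c]\cup Y$ and does not
touch $v$. In particular $q\ne c$. Lemma~\ref{rung}(a) and (B) now give $q\in Y'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{switches}]
We have a switch $(Y_j,Y'_j)$ for each $j$, and the sets $F_j=Y_j\cup Y'_j\subseteq K_j$ are disjoint.
Name the two sides $A_j,B_j$ such that the parity given by Lemmas~\ref{black} and~\ref{white} is even
for $A_j$ and odd for $B_j$. Put $\kappa=0$ on the sets $A_j$ and $\kappa=1$ on the sets $B_j$.

Let $i\ne j$, and let $Q$ be a path in $G$ from $x\in F_i$ to $y\in F_j$ with no interior node in
$F_i\cup F_j$. We must show that $|Q|\equiv\kappa(x)+\kappa(y)$. If $o\in Q$, then $Q$ consists of two
rays and we are done. So assume $o\notin Q$.

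In $G^+-(F_i-x)$ the set $\{x\}$ is a port of parity $\kappa(x)$. Add a wire to it, and call the result
$G_x$. We check that $Z_j$ is still a port in $G_x$, with the same parity $\eps_j$. Consider a ray that
runs through the new wire and $x$, and then along a path $P$ to its only node in $Z_j$. The wire of
$Z_j$ followed by $P$ reversed is a ray of $G^+$ that meets $F_i$ only in $x$. So
$\eps_j+|P|\equiv\kappa(x)$, and our ray has parity $\eps_j$. A path between two nodes of $Z_j$ that
uses the new wire passes through $o$, and so splits into two rays.

Thus $G_x$ is a variant for the index $j$. The new wire followed by $Q$ is a ray in $G_x$ that meets
$F_j$ only in $y$. Hence $\kappa(x)+|Q|\equiv\kappa(y)$.
\end{proof}

\subsection{Finding the sites---Proof of Theorem~\ref{structure}}\label{routing}

Assume that (i) fails. Start with $H=G$. As long as $H$ has more than $n/2$ nodes and contains a set $U$
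with $|U|\le|V(H)|/2$ and $|N_H(U)|<|U|/\Delta$, delete $N_H[U]$ from $H$. If this ended with at most
$n/2$ nodes, the union of the sets $N_H(U)$ would give (i). So it ends with a graph $H$ on $h>n/2$ nodes
that has no such set $U$.

\head{Three combs.}
We route paths in $H$ by random walks, a standard method in expanders \cite{BFU}. Consider the walk that
moves to each neighbor with probability $1/(2\Delta)$ and otherwise stays. It is lazy, its stationary
distribution is uniform, and its conductance is at least $1/(2\Delta^2)$. The spectral gap is at least
half the square of the conductance \cite{SJ}. So after $\tau=\lceil8\Delta^4\ln(2n)\rceil$ steps, from
any start, the walk is at any given node with probability at least $1/(2h)$.

Choose nodes $a_j$ and $b_{ij}$ of $H$, for $i=1,2,3$ and $j=0,\dots,m$, independently and uniformly.
Join $b_{ij}$ to $a_j$, and for $j<m$ also to $b_{i,j+1}$, by walks of $\tau$ steps conditioned on their
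ends. Each position of such a walk is at a given node with probability at most $2/h$. Two walks with no
end label in common are independent, so they come within distance eight in $G$ with probability
$O(\tau^2\Delta^8/n)$. There are $O(m^2)$ pairs of walks, and
$m^2\tau^2\Delta^8=O(\Delta^{28}\log^2n)=o(n)$. So we can fix a choice in which any two walks with no
common end label are at distance at least nine.

Let $P_{ij}$ be the node set of the walk from $b_{ij}$ to $a_j$, and let $C_i$ be the union of the walks
joining $b_{i0},\dots,b_{im}$. Then $C_i$ is at distance at least nine from $C_{i'}$ and $P_{i'j}$ when
$i'\ne i$. Also, $P_{ij}$ is at distance at least nine from $P_{i'j'}$ when $j'\ne j$.

\head{Joining three paths.}
Let $\Pi_1,\Pi_2,\Pi_3$ be paths with a common last node, such that the first two nodes of each do not
touch the other two paths. For $i=2,3$, let $u_i$ be the first node of $\Pi_i$ with a neighbor on
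$\Pi_1$. By symmetry, assume that the first neighbor of $u_3$ on $\Pi_1$ is not later than that of $u_2$.
Let $\Pi$ follow $\Pi_1$ to the first neighbor of $u_2$, and then follow $\Pi_2$ backwards from $u_2$.
Let $u$ be the first node of $\Pi_3$ with a neighbor on $\Pi$.

Keep $\Pi_3$ up to $u$, and keep $\Pi$ from each end up to the nearest neighbor of $u$. The result is an
induced subgraph with three branches, which start at the first nodes of the $\Pi_i$. The branches meet
either in a triangle (a {\em net}) or in one node (a {\em claw}), in both cases within $N[u]$. In a claw,
at least two of the branches, without their common node, are subpaths of the $\Pi_i$ on which they start.

\head{The root.}
Let $\Pi_i$ be a shortest path within $P_{i0}$ from a node with a neighbor in $C_i$ to $a_0$, and let
$e_i$ be its first node. Join these paths to a net or claw $K$. Only the node $e_i$ of $K$ touches $C_i$,
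and the branches meet at distance at least seven from each $C_i$. Put
$D=N(K)\setminus(C_1\cup C_2\cup C_3)$. Then $|D|\le3(\tau+1)\Delta=O(\Delta^5\log n)$, and $D$ is
disjoint from each $P_{ij}$ with $j\ge1$.

Suppose $K$ is a net. Add its triangle to $D$, and let $z_1,z_2,z_3$ be the neighbors of the triangle in
$K$. They have degree one in $G-D$. An induced tree of $G-D$ containing them would give three paths of
length at least two from one node to the triangle. Two of these have the same parity and form an odd
hole. So there is no such tree. Take a path from $z_i$ along its branch and through $C_i$ to $b_{im}$.
It meets all $m$ walks of $C_i$, and nonconsecutive ones are at distance at least nine. So it has at
least $m$ nodes. These three paths do not touch, and (ii) holds.

\head{The sites.}
Suppose $K$ is a claw, and let $o$ be the common node of its branches. Then $o$ is a root of $G-D$. Fix
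$j\ge1$. For each $i$, take a path $\Pi_i$ from the neighbor of $o$ on the $i$th branch to $a_j$, within
the union of that branch (without $o$), $C_i$, and $P_{ij}$. Join these paths. A net would give an odd
hole through $o$, as above. So we get a claw, that is, three rays to a common node whose interiors do
not touch.

Choose initial segments of these interiors, of minimum total length, such that some node $c_j\ne o$
touches all three. By minimality they are the legs of a site. Two of the legs lie in their own paths
$\Pi_i$ and $\Pi_{i'}$. In $G-D-o$, these two paths come within distance two of each other only in
$P_{ij}$ and $P_{i'j}$. So $c_j$ has neighbors in both $P_{ij}$ and $P_{i'j}$. Hence $c_j$ is at distance
at least eight from $K$, from $C_1\cup C_2\cup C_3$, and from all $P_{\ell j'}$ with $j'\ne j$.

The $m$ sites therefore satisfy the hypothesis of Theorem~\ref{switches} in $G-D$, and (iii) holds. \qed

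\end{document}
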